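\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\AAA}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\VV}{{\cal V}}
\newcommand{\WW}{{\cal W}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

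\begin{document}

\title{Smooth measures for nonlocal and nonlinear parabolic capacities: decomposition and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parabolic capacity built on a reflexive energy space $\VV$ of functions on $(0,T)\times E$ which is stable under contractions and time shifts. Examples are $L^2(0,T;V)$, with $V$ the domain of a regular Dirichlet form, and the energy space of the fractional $p$-Laplacian for every $1<p<\infty$. We prove that a signed Radon measure $\mu$, bounded or not, charges no set of zero capacity if and only if $\mu=f\cdot m_1+g_1+\partial_tg_2$ with $f\in L^1_{loc}$, $g_1\in\VV'$ and $g_2\in\VV$. The function $g_2$ can be made small in any Orlicz space with a finite Young function. For bounded $\mu$ we determine when $g_2$ can be chosen bounded, and we compute the infimum of $\|g_2\|_\infty$. For Dirichlet forms it is half of the largest jump of the additive functional of $|\mu|$. Finally, we show that the characterization of smooth measures fails for time dependent Dirichlet forms which are not uniformly comparable.
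\end{abstract}

\section{Introduction}

Let $D\subset\BR^d$ be open, $p>1$ and $0<s\le1$. If the growth of the absorption term $h$ is not restricted, the natural data for the evolution problem
\begin{equation}
\label{eq1.1}
\partial_tu+(-\Delta)^s_pu+h(u)=\mu\quad\mbox{in }(0,T)\times D,\qquad u(0,\cdot)=\varphi,
\end{equation}
are the measures $\mu$ which vanish on sets of zero parabolic capacity (see \cite{Pi,DPP}). They are called diffuse in the theory of PDEs and smooth in potential theory. For $s=1$ and bounded $D$, Droniou, Porretta and Prignet \cite{DPP} wrote each bounded diffuse measure as
\begin{equation}
\label{eq1.2}
\mu=f\cdot m_1+g_1+\partial_tg_2,\qquad g_1\in\VV',\quad g_2\in\VV.
\end{equation}
Here $m_1$ is the reference measure on space-time, $f$ is integrable, and $\VV$ is the energy space of the problem. This is the parabolic version of a theorem of Boccardo, Gallou\"et and Orsina \cite{BGO} (see also \cite{KR1}).

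The absorption term is hard to handle by means of (\ref{eq1.2}) unless $g_2$ is bounded. This led Petitta, Ponce and Porretta \cite{PPP} to study the measures for which a bounded $g_2$ exists. They showed that these measures are diffuse and form a dense but proper subset of the bounded diffuse measures. Klimsiak and Rozkosz \cite{KR2} then proved that every bounded measure of the form (\ref{eq1.2}) is diffuse. In \cite{KR}, which is our starting point, they showed that (\ref{eq1.2}) also characterizes the bounded smooth measures for a family $\{(B^{(t)},V),t\in[0,T]\}$ of regular Dirichlet forms such that
\begin{equation}
\label{eq1.3}
c^{-1}B^{(0)}(v,v)\le B^{(t)}(v,v)\le cB^{(0)}(v,v),\qquad v\in V,\ t\in[0,T].
\end{equation}
Thus the characterization is available for bounded measures in two cases, the $p$-Laplacian and linear operators. The first proof rests on techniques for renormalized solutions and the second on Markov processes. The existence of a decomposition has also been obtained for variable exponents \cite{OT}, and measures diffuse for the fractional $(s,p)$-capacity have been used as data, e.g.\ in \cite{AR}. We are not aware of a converse in these cases. Nor are we aware of a description of the measures with bounded $g_2$, even for the heat operator.

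In the present paper we treat both questions without reference to any operator. Let $E$ be a locally compact separable metric space, $m$ a Radon measure with full support, $Q=(0,T)\times E$ and $m_1=dt\otimes m$. We only assume that $\VV$ is a reflexive space of functions on $Q$ which has enough continuous elements and is stable under contractions and time shifts (conditions (V1)--(V4) below). This covers the settings of \cite{KR} and \cite{DPP,KR2}, problem (\ref{eq1.1}) for all $s$, $p$ and $D$, and problems with variable or mixed growth.

Our first main result (Theorems \ref{th4.3} and \ref{th5.4}) says that a signed Radon measure $\mu$ on $Q$, not necessarily bounded, is smooth if and only if it has the form (\ref{eq1.2}) with $f\in L^1_{loc}(Q;m_1)$. Moreover, given $\eps>0$ and a convex function $\Phi:[0,\infty)\rightarrow[0,\infty)$ with $\Phi(0)=0$, one can arrange that
\begin{equation}
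\label{eq1.4}
\int_Q|f|\,dm_1\le|\mu|(Q),\qquad \|g_1\|_{\VV'}+\|g_2\|_{\VV}+\int_Q\Phi(|g_2|)\,dm_1\le\eps.
\end{equation}

Since $\Phi$ may grow as fast as we please, only the boundedness of $g_2$ remains in question. Our second main result (Theorem \ref{th6.3}) settles it. For bounded $\mu$, let $\beta(\mu)\in[0,\infty]$ be the infimum of $\|g_2\|_\infty$ over all decompositions (\ref{eq1.2}) with integrable $f$. For a compact $K\subset Q$ we introduce the time perimeter $\Per(K)$. Roughly, it is the least value of $\int|\partial_tu|\,dm_1$, modulo small elements of $\VV'$, among the functions $u\ge\fch_K$ which are small in $\VV$. We prove that
\begin{equation}
\label{eq1.5}
\beta(\mu)=\inf\{M\in(0,\infty):|\mu|(K)\le M\Per(K)\mbox{ for every compact }K\subset Q\}.
\end{equation}
We complement this formula by the following facts.
\begin{enumerate}[{-}]
\item $\Per$ extends to a Borel measure, and it has the same compact null sets as the capacity. So a decomposition exists when $\mu$ is absolutely continuous with respect to $\Per$, and one with bounded $g_2$ exists when $|\mu|$ is dominated by a multiple of $\Per$.
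\item On each slice $\{t\}\times E$ the time perimeter equals $2m$.
\item In the setting of \cite{KR}, $2\beta(\mu)$ is the essential supremum of the jumps of the additive functional associated with $|\mu|$.
\end{enumerate}

Stability under time shifts is our substitute for (\ref{eq1.3}), and one would like to dispense with it. Our last result (Theorem \ref{th8.1}) shows that this is impossible. We construct symmetric regular Dirichlet forms with a common domain, violating only the upper bound in (\ref{eq1.3}), and a probability measure of the form (\ref{eq1.2}) which is concentrated on a compact set of zero capacity. We note also that reflexivity is used throughout, so the case $p=1$ is not covered.

Our main tool is a weak chain rule for $\partial_tS(g_2)$, proved in Section \ref{sec4} by mollifying in time only. It is similar in spirit to Vol'pert's rule for BV functions \cite{Vo}, and it replaces the parabolic equations solved in \cite{PPP,KR2,KR}. Several other ideas are borrowed. The truncation of test functions in Proposition \ref{prop3.3} comes from \cite[Section 3]{PPP}. The use of the Hahn--Banach theorem to approximate smooth measures goes back to \cite{FP,BP}, and the summation of regularized pieces in Section \ref{sec5} follows \cite{BGO,DPP,KR}. The form of (\ref{eq1.5}) and the level set argument in its proof recall the theorem of Meyers and Ziemer \cite{MZ} on measures in the dual of BV. The main difficulty in (\ref{eq1.5}) is to keep the bound on $g_2$ when passing to a limit in total variation. This is done in Lemma \ref{lem6.1}. Results from potential theory are quoted only in Remark \ref{rem5.5} and Section \ref{sec7}.

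\section{Preliminaries}
\label{sec2}

Let $E,m,Q,m_1$ be as in the introduction and $H=L^2(E;m)$. The norms of $L^1=L^1(Q;m_1)$ and $L^\infty=L^\infty(Q;m_1)$ are denoted by $\|\cdot\|_1$ and $\|\cdot\|_\infty$. A locally integrable $f$ is identified with $f\cdot m_1$. Radon measures are signed and locally finite, and $\MM_b$ is the space of bounded ones, with the norm $\|\mu\|_{TV}=|\mu|(Q)$. Convergence in measure means convergence in $m_1$-measure on compact sets.

A \emph{time cut-off} is a function $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$. A \emph{step} is a smooth nondecreasing $\Theta:\BR\rightarrow[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Note that $\sup\Theta'$ can be arbitrarily close to $1$. To \emph{pass to convex combinations} is to replace the $j$-th term of a sequence by a convex combination of terms with indices at least $j$. By Mazur's lemma, weak convergence can be made strong in this way.

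\subsection{Energy spaces}

We extend functions on $Q$ by zero to $\BR\times E$ and put $\tau_su(t,x)=u(t-s,x)$ for $(t,x)\in Q$, $s\in\BR$. In Sections \ref{sec2}--\ref{sec7} we assume the following.
\begin{enumerate}
\item[(V1)] $\VV$ is a reflexive Banach space continuously embedded in $L^1(0,T;H)$.
\item[(V2)] $\VV\cap C_c(Q)$ is dense in $\VV$ and uniformly dense in $C_c(Q)$.
\item[(V3)] There is $\kappa\ge1$ with the following property. If $u,v\in\VV$, $F(0,0)=0$ and $|F(a,b)-F(a',b')|\le|a-a'|+|b-b'|$ on $\BR^2$, then $F(u,v)\in\VV$ and $\|F(u,v)\|_\VV\le\kappa(\|u\|_\VV+\|v\|_\VV)$.
\item[(V4)] The operators $\tau_s$, $s\in\BR$, are uniformly bounded on $\VV$.
\end{enumerate}

\begin{example}
\label{ex2.1}
Conditions (V1)--(V4) hold for $\VV=L^p(0,T;V)$, $1<p<\infty$, whenever $V$ is reflexive, continuously embedded in $H$, and satisfies the analogues of (V2) and (V3) on $E$. This gives the first two of the following examples.

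(i) $\VV=L^2(0,T;V)$, where $V$ is the domain of a regular, possibly non-symmetric, Dirichlet form (for (V3) see \cite[Section I.4]{MR}). This is the setting of \cite{KR}.

(ii) $\VV=L^p(0,T;V)$, where $E=D$ is open in $\BR^d$ and $V$ is the closure of $C_c^\infty(D)$ in $W^{s,p}(\BR^d)\cap L^2(\BR^d)$, $0<s\le1$. For $s=1$ and bounded $D$ this is the setting of \cite{DPP,PPP,KR2}.

(iii) $\VV$ is the closure of $C_c^\infty(Q)$ for the norm $\|u\|_{L^2(Q)}+\|\nabla u\|_{L^{p(x)}(Q)}$, where $p$ is measurable and $1<\inf p\le\sup p<\infty$, or for a finite sum of norms from (ii).
\end{example}

We write $\langle\cdot,\cdot\rangle$ for the duality between $\VV'$ and $\VV$. By (V1), integration against $m_1$ gives embeddings $C_c(Q)\subset L^\infty(0,T;H)\subset\VV'$. By reflexivity, $C_c(Q)$ is dense in $\VV'$. We set
\[
\VV_b=\VV\cap L^\infty,\qquad\AAA=\BR+\VV_b,\qquad[h]=\inf\{\|h-c\|_\VV:c\in\BR,\ h-c\in\VV\},\quad h\in\AAA.
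\]
Our space of test functions is
\[
\CC=\{\eta\in\VV\cap C_c(Q):\partial_t\eta\mbox{ exists and is continuous on }Q\},
\]
and $\CC^+$ is its positive cone. By (V3), $\CC$ is an algebra stable under composition with $C^1$ functions vanishing at $0$. We fix an even probability density $\rho\in C_c^\infty(-1,1)$ and put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$, $J_\eps=\int\rho_\eps(s)\tau_s\,ds$.

\begin{lemma}
\label{lem2.2}
\begin{enumerate}[\rm(i)]
\item If $\{u_j\}$ is bounded in $\VV$ and $u_j\rightarrow u$ in measure, then $u\in\VV$ and $u_j\rightarrow u$ weakly in $\VV$.
\item If $h\in\AAA$ and $v\in\VV_b$, then $hv\in\VV_b$ and $\|hv\|_\VV\le\kappa(\|h\|_\infty\|v\|_\VV+[h]\,\|v\|_\infty)$.
\item As $\eps\downarrow0$, $J_\eps\rightarrow I$ strongly on $\VV$ and $J^*_\eps\rightarrow I$ strongly on $\VV'$. Moreover,
\begin{equation}
\label{eq2.1}
\|\partial_tJ_\eps u\|_{L^\infty(0,T;H)}\le C\eps^{-2}\|u\|_\VV.
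\end{equation}
Multiplication by $\fch_{\{t>s\}}$ is bounded on $\VV$ uniformly in $s$, and $\|\chi u\|_\VV\le C\|\chi'\|_{L^1(0,T)}\|u\|_\VV$ for every time cut-off $\chi$.
\item Let $-\infty\le a\le0\le b\le\infty$. Each $v\in\VV$ with values in $[a,b]$ is a limit in $\VV$ of elements of $\CC$ with values in $[a,b]$. Each $v\in C_c(Q)$ with values in $[a,b]$ is a uniform limit of such elements supported in any given neighbourhood of $\supp v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every subsequence has a further subsequence converging both weakly and a.e. By Mazur's lemma the two limits agree.

(ii) Let $T_k$ be the truncation at the levels $\pm k$, and let $h=c+u$ with $u\in\VV$. Apply (V3), after rescaling the variables, to $F(a,b)=T_{\|h\|_\infty}(c+a)\,T_{\|v\|_\infty}(b)$.

(iii) By (i) and reflexivity, the semigroups $(\tau_s)_{s\ge0}$, $(\tau_{-s})_{s\ge0}$ and their adjoints are weakly continuous. A weakly continuous semigroup is strongly continuous \cite[Theorem I.5.8]{EN}, which gives the first assertion. Estimate (\ref{eq2.1}) follows from $\partial_tJ_\eps u=\rho'_\eps*u$ and (V1). Finally, $\fch_{\{t>s\}}u=\tau_s\tau_{-s}u$ for $s\ge0$, and $\chi u=\int_0^T\chi'(s)\tau_s\tau_{-s}u\,ds$.

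(iv) Truncate at $a$ and $b$ a sequence from $\VV\cap C_c(Q)$ converging to $v$ in $\VV$. By (i) the new sequence converges weakly. Pass to convex combinations and apply $J_\eps$. For $v\in C_c(Q)$, take $w\in\VV\cap C_c(Q)$ with $\|v-w\|_\infty<\delta$. Then $w-T_\delta(w)$ vanishes outside $\supp v$, and it remains to truncate and to apply $J_\eps$.
\end{proof}

We will use three consequences of (iv) without comment. If $K\subset U$, with $K$ compact and $U$ open, there is $\psi\in\CC$ with $\fch_K\le\psi\le\fch_U$. If $\nu$ is a Radon measure, $h\in L^1(|\nu|)$ and $|h|\le\fch_U$, then $h$ is a limit in $L^1(|\nu|)$ of functions $\psi\in\CC$ with $|\psi|\le\fch_U$. Radon measures are determined by their values on $\CC$, and every positive linear functional on $\CC$ is a positive Radon measure.

\subsection{The space $L^1+\VV'$}

Let $\NN$ be the space of functionals $n=\gamma+f$ on $\VV_b$, where $\gamma\in\VV'$ and $f\in L^1$. By Lemma \ref{lem2.2}(iv), they are determined by their values on $\CC$. With the norm $\|n\|_\NN=\inf(\|\gamma\|_{\VV'}+\|f\|_1)$, $\NN$ is a Banach space in which $C_c(Q)$ is dense. For $h\in\AAA$ we put $(hn)(v)=n(hv)$.

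\begin{definition}
For a sequence $\{n_j\}\subset\NN$ and $b\ge0$, we write $n_j\preceq b$ if $n_j=\gamma_j+f_j$ with $\|\gamma_j\|_{\VV'}\rightarrow0$ and $\limsup_j\|f_j\|_1\le b$.
\end{definition}

This relation is additive, is preserved when we pass to convex combinations, and implies that $\limsup_j\|n_j\|_\NN\le b$.

\begin{lemma}
\label{lem2.3}
\begin{enumerate}[\rm(i)]
\item Let $n\in\NN$, $a,b\ge0$, and $n(v)\le a\|v\|_\VV+b\|v\|_\infty$ for $v\in\CC$. Then for every $\eps>0$ we have $n=\gamma+f$ with $\|\gamma\|_{\VV'}\le a+\eps$ and $\|f\|_1\le b+\eps$. If $n\in\VV'$, one can take $f\in C_c(Q)$.
\item If $h\in\AAA$ and $n\in\NN$, then $hn\in\NN$.
\item Let $h_j\in\AAA$, $\|h_j\|_\infty\le L$ and $\sup_j[h_j]<\infty$. If $n_j\preceq b$, then $h_jn_j\preceq Lb$. If $h_j\rightarrow0$ in measure, then $h_jn\rightarrow0$ in $\NN$ for each $n\in\NN$.
\end{enumerate}
\end{lemma}
\begin{proof}
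(i) By Lemma \ref{lem2.2}(iv), the assumed inequality extends to $\VV_b$. Let $n\in\VV'$. Suppose that $n$ is not in the $\VV'$-closure of the convex set of all $\gamma+f$ with $\|\gamma\|_{\VV'}\le a$, $f\in C_c(Q)$ and $\|f\|_1\le b+\eps$. By the separation theorem and reflexivity, some $v\in\VV$ satisfies $\langle n,v\rangle>a\|v\|_\VV+(b+\eps)\|v\|_\infty$. Then $v\in\VV_b$, a contradiction. The general case follows, because each $n\in\NN$ differs from an element of $\VV'$ by an arbitrarily small element of $L^1$.

(ii), (iii) If $n=\gamma+f$, then by Lemma \ref{lem2.2}(ii),
\begin{equation}
\label{eq2.2}
|(hn)(v)|\le\kappa\|h\|_\infty\|\gamma\|_{\VV'}\|v\|_\VV+\big(\kappa[h]\,\|\gamma\|_{\VV'}+\|h\|_\infty\|f\|_1\big)\|v\|_\infty.
\end{equation}
For $n\in C_c(Q)$ we have $hn\in L^1$, so (i) and (\ref{eq2.2}) give $\|hn\|_\NN\le\kappa(\|h\|_\infty+[h])\|n\|_\NN$. By density and completeness, $hn\in\NN$ and the same bound holds for all $n\in\NN$. The first part of (iii) now follows from (i) and (\ref{eq2.2}). The second is clear for $n\in C_c(Q)$, and follows in general from the uniform bound.
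\end{proof}

\subsection{Smooth measures}

For $g\in\VV$ we denote by $\partial_tg$ the functional $\eta\mapsto-\int_Qg\,\partial_t\eta\,dm_1$ on $\CC$. All identities between measures, elements of $\NN$ and time derivatives are understood on $\CC$. Thus (\ref{eq1.2}) means that
\[
\int_Q\eta\,d\mu=\int_Qf\eta\,dm_1+\langle g_1,\eta\rangle-\int_Qg_2\,\partial_t\eta\,dm_1,\qquad\eta\in\CC.
\]
In Example \ref{ex2.1}(ii), mollification shows that this is the same as equality of distributions. Clearly
\begin{equation}
\label{eq2.3}
\partial_t(\psi g)=\psi\,\partial_tg+g\,\partial_t\psi,\qquad\psi\in\CC,\ g\in\VV_b.
\end{equation}
Let $\WW=\{u\in\VV:\partial_tu\in\VV'\}$ and $\|u\|_\WW=\|u\|_\VV+\|\partial_tu\|_{\VV'}$. This is a Banach space containing $\CC$. As in \cite{Pi,DPP,KR}, we put
\[
\capa(U)=\inf\{\|u\|_\WW:u\in\WW,\ u\ge\fch_U\ m_1\mbox{-a.e.}\}
\]
for open $U\subset Q$, and $\capa(A)=\inf\{\capa(U):U\supset A,\ U\mbox{ open}\}$ for any $A\subset Q$. In Example \ref{ex2.1}(i) this is the capacity $\mathrm c_2$ of \cite[Section 3]{KR}.

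\begin{definition}
A Radon measure $\mu$ on $Q$ is \emph{smooth} if $|\mu|(A)=0$ for every Borel set $A$ with $\capa(A)=0$. The set of bounded smooth measures is denoted by $\MM_{0,b}$.
\end{definition}

By inner regularity, it is enough to check this condition for compact $A$.

\section{Parabolic capacity and time perimeter}
\label{sec3}

We first describe the sets of zero capacity in terms of test functions.

\begin{lemma}
\label{lem3.1}
\begin{enumerate}[\rm(i)]
\item If $K$ is compact and $\capa(K)=0$, there are $u_j\in\CC$ such that $u_j\ge\fch_K$ and $\|u_j\|_\WW\rightarrow0$. In particular, $m_1(K)=0$.
\item If $u_j\in\CC^+$ and $\sum_j\|u_j\|_\WW<\infty$, then $u_j\rightarrow0$ outside a Borel set of zero capacity.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix a time cut-off $\chi$ equal to $1$ on the time projection of $K$, and a compact interval $I\subset(0,T)$ containing $\supp\chi$. Let $U\supset K$ be open, $u\in\WW$, $u\ge\fch_U$ a.e., and $w=J_\eps u$. Let $\tilde\chi$ be a time cut-off equal to $1$ on $I$. For small $\eps$,
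\begin{equation}
\label{eq3.1}
\int_Q\tilde\chi v\,\partial_tw\,dm_1=\langle\partial_tu,J_\eps(\tilde\chi v)\rangle
\end{equation}
for $v\in\CC$, and hence for $v\in\VV$. Taking $v=\fch_{(s,t)}w$ gives
\[
\big|\|w(t)\|_H^2-\|w(s)\|_H^2\big|\le C\|u\|_\WW^2,\qquad s,t\in I.
\]
By (V1), $\min_I\|w\|_H\le C\|u\|_\VV$. Hence $\max_I\|w\|_H\le C\|u\|_\WW$, so $\|\chi'w\|_{\VV'}\le C\|u\|_\WW$. Together with (\ref{eq3.1}), this gives $\|\chi w\|_\WW\le C\|u\|_\WW$, with $C$ independent of $U$, $u$ and $\eps$.

Choose $\psi\in\CC$ with $0\le\psi\le\fch_U$ and $\psi=1$ near $K$. Fix $\eps$ so small that also $J_\eps\psi=1$ on $K$. By Lemma \ref{lem2.2}(iv) applied to $u-\psi$, there are $v_k\in\CC$ with $v_k\ge\psi$ and $v_k\rightarrow u$ in $\VV$. Then $\chi J_\eps v_k\in\CC$ and $\chi J_\eps v_k\ge\fch_K$. By (\ref{eq2.1}), $\chi J_\eps v_k\rightarrow\chi w$ in $\WW$. Since $\|u\|_\WW$ can be taken arbitrarily small, (i) follows.

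(ii) The function $u=\sum_ju_j$ is lower semicontinuous and belongs to $\WW$. Therefore $\capa(\{u=\infty\})\le\capa(\{u>k\})\le k^{-1}\|u\|_\WW$ for all $k>0$.
\end{proof}

For $\alpha>0$ and $M\in(0,\infty]$ we define a seminorm on $\CC$ by
\[
\pi_{\alpha,M}(u)=\alpha\|u\|_\VV+\inf_{f\in C_c(Q)}\big(\alpha\|\partial_tu-f\|_{\VV'}+M\|f\|_1\big).
\]
Here $\infty\cdot0=0$, so that $\pi_{\alpha,\infty}=\alpha\|\cdot\|_\WW$.

\begin{definition}
The \emph{time perimeter} of a compact set $K\subset Q$ is
\[
\Per(K)=\sup_{\alpha>0}\,\inf\{\pi_{\alpha,1}(u):u\in\CC,\ u\ge\fch_K\}\in[0,\infty].
\]
\end{definition}

By Lemma \ref{lem2.3}(i), for $b<\infty$ we have $\Per(K)\le b$ if and only if there are $u_j\in\CC$ with
\begin{equation}
\label{eq3.2}
u_j\ge\fch_K,\qquad\|u_j\|_\VV\rightarrow0,\qquad\partial_tu_j\preceq b.
\end{equation}
In particular, by Lemma \ref{lem3.1}(i), $\capa(K)=0$ implies $\Per(K)=0$.

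\begin{lemma}
\label{lem3.2}
Let $\delta\ge0$, and let $\ell$ be a linear functional on $\CC$ with $\ell\le\delta\|\cdot\|_\infty+\pi_{\alpha,M}$. Then $\ell=\sigma+\gamma+\partial_tg$, where $\sigma\in\MM_b$, $\|\sigma\|_{TV}\le\delta$, $\gamma\in\VV'$, $g\in\VV$ and $\|g\|_\infty\le M$.
\end{lemma}
\begin{proof}
Embed $\CC$ in $C_0(Q)\times\VV\times\VV'$ by $u\mapsto(u,u,\partial_tu)$. The majorant of $\ell$ is a sum of three continuous seminorms, one on each factor. By the Hahn--Banach theorem, $\ell$ extends to the product with the same majorant. The components of the extension are a measure $\sigma$ with $\|\sigma\|_{TV}\le\delta$, some $\gamma\in\VV'$, and some $-g\in\VV''=\VV$. The last one satisfies $|\int gf\,dm_1|\le M\|f\|_1$ for $f\in C_c(Q)$.
\end{proof}

\begin{proposition}
\label{prop3.3}
Let $\nu$ be a Radon measure, $g\in\VV$, $\|g\|_\infty\le M\in(0,\infty)$ and $\nu-\partial_tg\in\NN$. Then $|\nu|(K)\le M\Per(K)$ for every compact $K\subset Q$.
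\end{proposition}
\begin{proof}
Assume that $b=\Per(K)<\infty$, and take $u_j$ as in (\ref{eq3.2}). Let $\Theta$ be a step with $\Theta'\le1+\eps$, and let $v_j=\Theta(u_j)$. Then $\fch_K\le v_j\le1$ and $v_j\rightarrow0$ in $\VV$. By Lemma \ref{lem2.3}(iii), $\partial_tv_j\preceq(1+\eps)b$. Choose $\psi\in\CC$ with $|\psi|\le1$ and $\|\psi\nu-\fch_K|\nu|\|_{TV}\le\eps$. By (\ref{eq2.3}) and Lemma \ref{lem2.3}(ii), $n=\psi\nu-\partial_t(\psi g)$ belongs to $\NN$. We have
\[
|\nu|(K)-\eps\le\int_Qv_j\psi\,d\nu=n(v_j)-\int_Q\psi g\,\partial_tv_j\,dm_1.
\]
Since $n(v_j)\rightarrow0$, the upper limit of the right-hand side is at most $M(1+\eps)b$. It remains to let $\eps\downarrow0$.
\end{proof}

\begin{example}
\label{ex3.4}
Let $K=\{t_0\}\times F$ with $F\subset E$ compact. Then $\Per(K)=2m(F)$. To see this, take $\psi\in\CC$ with $\fch_K\le\psi\le1$. The function $g=\psi\sgn(t-t_0)$ belongs to $\VV$, and $2\psi\cdot(\delta_{t_0}\otimes m)-\partial_tg\in L^1$. Hence $2m(F)\le\Per(K)$ by Proposition \ref{prop3.3}.

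Next, let $\chi_j$ be time cut-offs with $\chi_j(t_0)=1$, $\int|\chi_j'|\,dt=2$ and supports shrinking to $t_0$. By Lemma \ref{lem2.2}, $\chi_j\psi\rightarrow0$ weakly in $\VV$. Moreover, $\|\partial_t(\chi_j\psi)\|_1\rightarrow b:=2\int_E\psi(t_0,\cdot)\,dm$. Passing to convex combinations gives (\ref{eq3.2}). Finally, $b$ can be made arbitrarily close to $2m(F)$ by the choice of $\psi$.
\end{example}

\section{Smoothness of decomposable measures}
\label{sec4}

Proposition \ref{prop3.3} shows that a measure of the form (\ref{eq1.2}) is smooth if $g_2$ is bounded. The following chain rule reduces the general case to this one.

\begin{proposition}
\label{prop4.1}
Let $\mu=\gamma+\partial_tg$ be a Radon measure, where $\gamma\in\VV'$ and $g\in\VV$. Let $S\in C^2(\BR)$ satisfy $S(0)=0$ and have bounded first and second derivatives. Then there is a Borel function $\theta:Q\rightarrow[\inf S',\sup S']$ such that
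\begin{equation}
\label{eq4.1}
\theta\mu=S'(g)\gamma+\partial_tS(g).
\end{equation}
\end{proposition}
\begin{proof}
Let $\eps_j\downarrow0$, $J_j=J_{\eps_j}$ and $g^j=J_jg$. Choose any $v_j\in\CC$ with
\begin{equation}
\label{eq4.2}
\|v_j-g^j\|_\VV\le\eps_j^3,
\end{equation}
and put
\[
\theta_j(t,x)=\int_\BR\rho_{\eps_j}(s)S'(v_j(t-s,x))\,ds.
\]
Along a subsequence, $\theta_j\rightarrow\theta$ weakly$^*$ in $L^\infty(|\mu|)$, where $\theta$ is Borel with values in $[\inf S',\sup S']$.

Fix $\eta\in\CC$ and let $w_j=S'(v_j)\eta$. By Lemma \ref{lem2.2}(i),(ii), $w_j\rightarrow S'(g)\eta$ weakly in $\VV$. For large $j$ we have $J_jw_j\in\CC$. Since $\rho'$ is odd,
\begin{equation}
\label{eq4.3}
\int_QJ_jw_j\,d\mu=\langle J_j^*\gamma,w_j\rangle+\int_QS'(v_j)\eta\,\partial_tg^j\,dm_1.
\end{equation}
The function $J_jw_j-\theta_j\eta$ vanishes outside a fixed compact set and is bounded by $\eps_j\sup|S'|\,\|\partial_t\eta\|_\infty$. Hence the left-hand side of (\ref{eq4.3}) tends to $\int\eta\theta\,d\mu$. Since $J_j^*\gamma\rightarrow\gamma$ strongly, the first term on the right tends to $\langle\gamma,S'(g)\eta\rangle$.

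If we replace $S'(v_j)$ by $S'(g^j)$ in the last term, the error is at most
\[
C\|v_j-g^j\|_{L^1(0,T;H)}\|\partial_tg^j\|_{L^\infty(0,T;H)}\le C\eps_j,
\]
by (\ref{eq2.1}) and (\ref{eq4.2}). After the replacement this term equals $-\int S(g^j)\partial_t\eta\,dm_1$, which tends to $-\int S(g)\partial_t\eta\,dm_1$. This proves (\ref{eq4.1}).
\end{proof}

\begin{corollary}
\label{cor4.2}
Let $\mu=\gamma+\partial_tg$ be as above. There are Borel functions $\theta_k:Q\rightarrow[0,1]$ and $G_k\in\VV_b$ such that $\theta_k\mu-\partial_tG_k\in\NN$ and $\int_K(1-\theta_k)\,d|\mu|\rightarrow0$ for every compact $K\subset Q$.
\end{corollary}
\begin{proof}
Let $S$ be smooth, with $S(s)=s$ near $0$, $0\le S'\le1$ and $S'$ compactly supported. Let $\theta_k$ correspond to $S_k=kS(\cdot/k)$ as in Proposition \ref{prop4.1}, and let $G_k=S_k(g)$. By Lemma \ref{lem2.3}, $S_k'(g)\gamma\rightarrow\gamma$ in $\NN$. Also $G_k\rightarrow g$ in $L^1_{loc}$. So (\ref{eq4.1}) gives $\int\eta(1-\theta_k)\,d\mu\rightarrow0$ for $\eta\in\CC$, and by density for all $\eta\in L^1(|\mu|)$. Now take $\eta=\fch_K\,d\mu/d|\mu|$.
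\end{proof}

\begin{theorem}
\label{th4.3}
If a Radon measure $\mu$ on $Q$ has the form \mbox{\rm(\ref{eq1.2})} with $f\in L^1_{loc}(Q;m_1)$, $g_1\in\VV'$ and $g_2\in\VV$, then $\mu$ is smooth.
\end{theorem}
\begin{proof}
By Lemma \ref{lem3.1}(i), $f\cdot m_1$ is smooth, so we may assume that $f=0$. Let $K$ be compact with $\capa(K)=0$. Then $\Per(K)=0$. With $\theta_k$ from Corollary \ref{cor4.2}, Proposition \ref{prop3.3} gives $\int_K\theta_k\,d|\mu|=0$. Letting $k\rightarrow\infty$ we get $|\mu|(K)=0$.
\end{proof}

\section{Decomposition of smooth measures}
\label{sec5}

We build the decomposition from simple pieces. Let $\PP$ be the linear space of pairs $(\nu,g)\in\MM_b\times\VV_b$ such that $\nu-\partial_tg\in\NN$, $g$ has compact support in $Q$, and $\nu$ is concentrated on $I\times E$ for some compact $I\subset(0,T)$.

\begin{lemma}
\label{lem5.1}
\begin{enumerate}[\rm(i)]
\item If $\nu$ is a Radon measure, $g\in\VV_b$ and $\nu-\partial_tg\in\NN$, then $(\psi\nu,\psi g)\in\PP$ for every $\psi\in\CC$.
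\item If $(\nu,g)\in\PP$, there is an arbitrarily small $f\in L^1$ such that $(\nu-f,g)\in\PP$ and $\nu-f-\partial_tg\in\VV'$.
\item If $(\nu,g)\in\PP$, $\gamma=\nu-\partial_tg\in\VV'$ and $\eps_j\downarrow0$, then $\gamma+\partial_tJ_{\eps_j}^2g\preceq\|\nu\|_{TV}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{eq2.3}) and Lemma \ref{lem2.3}(ii). Let $(\nu,g)\in\PP$, and let $\chi$ be a time cut-off equal to $1$ near the time projections of the supports of $\nu$ and $g$. Then $n=\nu-\partial_tg$ satisfies $n=\chi n$. Writing $n=\gamma_0+f_0$ with $\|f_0\|_1$ small, we get (ii) with $f=\chi f_0$. In (iii), we test $\nu=\gamma+\partial_tg$ with $\chi J_\eps^2v$. For all small $\eps$ this gives
\[
\langle(J_\eps^*)^2\gamma+\partial_tJ_\eps^2g,v\rangle=\int_QJ_\eps^2v\,d\nu\le\|\nu\|_{TV}\|v\|_\infty,\qquad v\in\CC.
\]
Since $(J_\eps^*)^2\gamma\rightarrow\gamma$ in $\VV'$, the assertion follows from Lemma \ref{lem2.3}(i).
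\end{proof}

\begin{lemma}
\label{lem5.2}
Let $\mu\in\MM_b$ be positive, $\delta,\alpha>0$ and $M\in(0,\infty]$. Assume that
\begin{equation}
\label{eq5.1}
\int_Qv\,d\mu\le\delta\|v\|_\infty+\pi_{\alpha,M}(v),\qquad v\in\CC^+.
\end{equation}
Then there are a Radon measure $\nu=\gamma+\partial_tg$, with $\gamma\in\VV'$, $g\in\VV$, $\|g\|_\infty\le M$, and a function $\psi\in\CC$ with $|\psi|\le1$, such that $\|\mu-\psi\nu\|_{TV}\le2\delta$.
\end{lemma}
\begin{proof}
Let $P=\delta\|\cdot\|_\infty+\pi_{\alpha,M}$ and
\[
q(u)=\inf_{v\in\CC^+}\Big(P(u+v)-\int_Qv\,d\mu\Big),\qquad u\in\CC.
\]
By (\ref{eq5.1}), $-P\le q\le P$, and $q$ is sublinear. Let $\lambda\le q$ be a linear functional on $\CC$. For $v\in\CC^+$ we have $\lambda(-v)\le-\int v\,d\mu$. Hence $\lambda$ is a Radon measure and $\lambda\ge\mu$. Since $\lambda\le P$, Lemma \ref{lem3.2} gives $\lambda=\sigma+\nu$, where $\|\sigma\|_{TV}\le\delta$ and $\nu$ has the required form. Write $\mu=h\lambda$ with a Borel $h:Q\rightarrow[0,1]$. Then $h\in L^1(|\nu|)$ and $\|\mu-h\nu\|_{TV}\le\delta$. It remains to approximate $h$ by $\psi$ in $L^1(|\nu|)$.
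\end{proof}

The next proposition is the analogue of the density results \cite[Theorem 1.1]{PPP} and \cite[Proposition 7.4]{KR}.

\begin{proposition}
\label{prop5.3}
For any $\mu\in\MM_{0,b}$ and $\eps>0$ there is $(\nu,g)\in\PP$ such that $\nu-\partial_tg\in\VV'$ and $\|\mu-\nu\|_{TV}\le\eps$.
\end{proposition}
\begin{proof}
We may assume that $\mu\ge0$. For each $\delta>0$, (\ref{eq5.1}) holds with $M=\infty$ and some $\alpha$. Indeed, otherwise there are $v_j\in\CC^+$ with $\|v_j\|_\infty=1$ and $\int v_j\,d\mu>\delta+2^j\|v_j\|_\WW$. By Lemma \ref{lem3.1}(ii), $v_j\rightarrow0$ $\mu$-a.e., which contradicts the dominated convergence theorem.

Let $\nu$ and $\psi$ be given by Lemma \ref{lem5.2}, and apply Corollary \ref{cor4.2} to $\nu$. Then $(\psi\theta_k\nu,\psi G_k)\in\PP$ by Lemma \ref{lem5.1}(i), and $\psi\theta_k\nu\rightarrow\psi\nu$ in total variation. We conclude by Lemma \ref{lem5.1}(ii).
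\end{proof}

\begin{theorem}
\label{th5.4}
Let $\mu$ be a smooth Radon measure on $Q$, let $\eps>0$, and let $\Phi:[0,\infty)\rightarrow[0,\infty)$ be convex with $\Phi(0)=0$. Then $\mu$ has the form \mbox{\rm(\ref{eq1.2})} with $f\in L^1_{loc}(Q;m_1)$, $g_1\in\VV'$ and $g_2\in\VV$ satisfying \mbox{\rm(\ref{eq1.4})}.
\end{theorem}
\begin{proof}
{\em Step 1.} Let $\mu$ be bounded and $\delta>0$. By Proposition \ref{prop5.3}, $\mu=\sum_{i\ge1}\nu_i$, where $(\nu_i,w_i)\in\PP$, $\gamma_i=\nu_i-\partial_tw_i\in\VV'$ and $\sum_i\|\nu_i\|_{TV}\le\|\mu\|_{TV}+\delta$. For $r>0$,
\[
\nu_i=(\gamma_i+\partial_tJ_r^2w_i)+\partial_t(w_i-J_r^2w_i).
\]
As $r\downarrow0$, the functions $w_i-J_r^2w_i$ tend to $0$ in $\VV$, stay bounded, and vanish outside a fixed compact set. Taking $r$ small and using Lemma \ref{lem5.1}(iii), we get $\nu_i=f_i+g_{1,i}+\partial_tg_{2,i}$ with $(\nu_i,g_{2,i})\in\PP$ and
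\[
\|f_i\|_1\le\|\nu_i\|_{TV}+2^{-i}\delta,\qquad\|g_{1,i}\|_{\VV'}+\|g_{2,i}\|_\VV+\int_Q\Phi(2^i|g_{2,i}|)\,dm_1\le2^{-i}\delta.
\]
We sum over $i$ and use the convexity of $\Phi$. This gives a decomposition of $\mu$ with $\|f\|_1\le\|\mu\|_{TV}+2\delta$ which satisfies the second inequality in (\ref{eq1.4}) with $\delta$ in place of $\eps$.

{\em Step 2.} To remove the term $2\delta$, assume that $\mu\neq0$. In one fixed decomposition from Step 1, move a suitable element of $C_c(Q)$ from $f$ to $g_1$, so that $\|f\|_1\le\|\mu\|_{TV}/2$. Take this decomposition with weight $s$, and the one from Step 1 with $\delta=s\|\mu\|_{TV}/4$ with weight $1-s$. For small $s>0$ the combination satisfies (\ref{eq1.4}).

{\em Step 3.} Let $\mu$ be unbounded. Take a locally finite cover $\{U_i\}_{i\ge1}$ of $Q$ by relatively compact open sets, and a Borel partition $\{A_i\}$ of $Q$ with $A_i\subset U_i$. Put $\mu_i=\fch_{A_i}\mu$. Choose $\psi_i\in\CC$ with $|\psi_i|\le\fch_{U_i}$ and $\int\psi_i\,d\mu_i>\|\mu_i\|_{TV}-2^{-i}$. Apply Step 2 to $\mu_i$ and $\Phi(2^i\cdot)$, with $\eps_i\le2^{-i}\eps$ so small that the $L^1$ part $f_i$ satisfies $\int\psi_if_i\,dm_1>\|\mu_i\|_{TV}-2^{-i}$. Since $\|f_i\|_1\le\|\mu_i\|_{TV}$, we get $\int_{Q\setminus U_i}|f_i|\,dm_1\le2^{-i}$. Hence $\sum_if_i$ converges in $L^1_{loc}$, and the sum of these decompositions is as required.
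\end{proof}

\begin{remark}
\label{rem5.5}
(i) As $\eps\downarrow0$ in (\ref{eq1.4}), $f\rightarrow\mu$ on $\CC$. Therefore $|\mu|(Q)$ cannot be replaced there by a smaller number.

(ii) In the setting of Example \ref{ex2.1}(i), the decomposition of a bounded $\mu$ is stated in \cite[Theorem 5.5]{KR} in the form
\begin{equation}
\label{eq5.2}
\int_Q\tilde\eta\,d\mu=\int_Qf\eta\,dm_1+\langle g_1,\eta\rangle-\langle\partial_t\eta,g_2\rangle,\qquad\eta\in\WW_0\cap L^\infty.
\end{equation}
Here $\WW_0=\{\eta\in\WW:\eta(0)=0\}$ and $\tilde\eta$ is the quasi-continuous version of $\eta$. Our decomposition has this property too. Recall that convergence in $\WW_0$ implies quasi-everywhere convergence of these versions along a subsequence \cite[Corollary III.3.8]{St}.

First let $(\mu,g_2)\in\PP$, and take $\chi$ as in the proof of Lemma \ref{lem5.1}. Replacing $\eta$ by $\chi\eta$ changes neither side of (\ref{eq5.2}). By (\ref{eq3.1}), (\ref{eq2.1}) and Lemma \ref{lem2.2}(iv), $\chi\eta$ is a limit in $\WW$ of uniformly bounded functions of the form $\chi J_rv$ with $v\in\CC$. Since $\mu$ is smooth, (\ref{eq5.2}) follows. The decomposition built in Steps 1 and 2 is a norm convergent sum of such pieces, so it satisfies (\ref{eq5.2}). Thus Theorems \ref{th4.3} and \ref{th5.4} contain \cite[Theorems 5.5 and 8.4]{KR}.
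\end{remark}

\section{Boundedness of $g_2$}
\label{sec6}

In this section we prove (\ref{eq1.5}). For $\mu\in\MM_b$ we have
\[
\beta(\mu)=\inf\{\|g\|_\infty:g\in\VV_b,\ \mu-\partial_tg\in\NN\},\qquad\inf\emptyset=\infty.
\]
For $M\in(0,\infty)$, let $\DD_M$ be the closure in $\MM_b$ of the set of all $\nu$ such that $(\nu,g)\in\PP$ for some $g$ with $\|g\|_\infty\le M$. By Lemma \ref{lem5.1}(i), $\DD_M$ is stable under multiplication by Borel functions $h$ with $|h|\le1$.

We want to show that $\beta\le M$ on $\DD_M$. The difficulty is that close measures may come with distant functions $g$. The next lemma corrects this. It interpolates between the two functions by means of a cut-off $z_j$, which is an even function of their difference after centring. For this reason $z_j$ almost does not jump where the difference does.

\begin{lemma}
\label{lem6.1}
Let $(\nu,G),(\nu',w)\in\PP$ with $\|G\|_\infty,\|w\|_\infty\le M$, and let $\delta,\eps>0$. Then there is $(\bar\nu,\bar G)\in\PP$ such that
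\[
\|\bar G\|_\infty\le M+\delta,\qquad\|\bar G-G\|_\VV\le\eps,\qquad\|\bar\nu-\nu'\|_{TV}\le\eps
\]
and
\[
\|(\bar\nu-\partial_t\bar G)-(\nu-\partial_tG)\|_\NN\le(1+32M^2\delta^{-2})\|\nu'-\nu\|_{TV}+\eps.
\]
\end{lemma}
\begin{proof}
Put $u=w-G$, $\sigma=\nu'-\nu$ and $R=\|\sigma\|_{TV}$. By Lemma \ref{lem5.1}(ii), after an arbitrarily small change of $\nu'$ we may assume that $\gamma=\sigma-\partial_tu\in\VV'$.

{\em Step 1.} We apply the proof of Proposition \ref{prop4.1} to $\sigma=\gamma+\partial_tu$, with $S(s)=s^2/2$ for $|s|\le2M$. The functions $v_j$ in (\ref{eq4.2}) can be chosen with $|v_j|\le2M$ and with time supports in a fixed compact subset of $(0,T)$. Then, for large $j$, $\theta_j$ equals $e_j:=J_jv_j\in\CC$. Along a subsequence, $e_j\rightarrow\theta$ weakly in $L^2(|\sigma|)$, and
\begin{equation}
\label{eq6.1}
2\theta\sigma=2u\gamma+\partial_t(u^2).
\end{equation}
By (\ref{eq2.1}) and (\ref{eq4.2}), $e_j-J_j^2u\rightarrow0$ in $\WW$. Using Lemma \ref{lem5.1}(iii) and passing to convex combinations, we obtain $e_j\in\CC$ such that
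\[
|e_j|\le2M,\qquad e_j\rightarrow u\mbox{ in }\VV,\qquad e_j\rightarrow\theta\mbox{ in }L^1(|\sigma|),\qquad n_j:=\gamma+\partial_te_j\preceq R.
\]

{\em Step 2.} Let $k_j=u-e_j$. Then $|k_j|\le4M$, $k_j\rightarrow0$ in $\VV$ and $\sigma=n_j+\partial_tk_j$. By (\ref{eq6.1}) and (\ref{eq2.3}),
\[
\partial_t(k_j^2)=2\theta\sigma-2u\gamma-2e_j(\sigma-\gamma)-2u\,\partial_te_j+2e_j\partial_te_j=\lambda_j-2k_jn_j,
\]
where $\lambda_j=2(\theta-e_j)\sigma\rightarrow0$ in $\MM_b$. By Lemma \ref{lem2.3}(iii), $2k_jn_j=\gamma_j+f_j$ with $\|\gamma_j\|_{\VV'}\rightarrow0$ and $\limsup_j\|f_j\|_1\le8MR$.

Let $\Theta$ be a step with $\Theta'\le2$, and put $\Psi(s)=\Theta(s/\delta^2)$ and $z_j=\Psi(k_j^2)$. Then $0\le z_j\le1$, $z_j\rightarrow0$ in $\VV$, and $z_j=1$ on $\{|k_j|\ge\delta\}$. We apply Proposition \ref{prop4.1} to $\Psi$ and the measure $\lambda_j-f_j=\gamma_j+\partial_t(k_j^2)$. It yields Borel functions $\vartheta_j:Q\rightarrow[0,2\delta^{-2}]$ such that
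\begin{equation}
\label{eq6.2}
\vartheta_j\lambda_j-\partial_tz_j=\vartheta_jf_j+\Psi'(k_j^2)\gamma_j\preceq16MR\delta^{-2}.
\end{equation}

{\em Step 3.} Define $\nu_j=\nu'+e_j\vartheta_j\lambda_j$ and
\[
G_j=G+k_j+z_je_j=(1-z_j)G+z_jw+(1-z_j)k_j.
\]
The second expression shows that $\|G_j\|_\infty\le M+\delta$. The first one and Lemma \ref{lem2.2} show that $G_j\rightarrow G$ weakly in $\VV$. Also $\nu_j\rightarrow\nu'$ in $\MM_b$. By (\ref{eq2.3}),
\[
(\nu_j-\partial_tG_j)-(\nu-\partial_tG)=(1-z_j)n_j+z_j\gamma+e_j(\vartheta_j\lambda_j-\partial_tz_j).
\]
By Lemma \ref{lem2.3}(iii) and (\ref{eq6.2}), the right-hand side is $\preceq R+32M^2R\delta^{-2}$. In particular, $(\nu_j,G_j)\in\PP$. We pass to convex combinations so that $G_j\rightarrow G$ strongly, and take $(\bar\nu,\bar G)=(\nu_j,G_j)$ with $j$ large.
\end{proof}

\begin{proposition}
\label{prop6.2}
If $\mu\in\DD_M$, then $\beta(\mu)\le M$.
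\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$. Put $\delta_i=2^{-i}\delta$, $C_i=1+32(M+1)^2\delta_i^{-2}$ and $\eps_i=2^{-i}/C_i$. We construct $(\nu_i,G_i)\in\PP$ such that
\[
\|\nu_i-\mu\|_{TV}\le\eps_i,\qquad\|G_i\|_\infty\le M_i:=M+\delta_1+\dots+\delta_{i-1}.
\]
The first pair exists because $\mu\in\DD_M$. Given $(\nu_i,G_i)$, choose $(\nu',w)\in\PP$ with $\|w\|_\infty\le M$ and $\|\nu'-\mu\|_{TV}\le\eps_{i+1}/2$. Let $(\nu_{i+1},G_{i+1})$ be given by Lemma \ref{lem6.1} with the parameters $M_i$, $\delta_i$, $\eps_{i+1}/2$. Then
\[
\|G_{i+1}-G_i\|_\VV\le2^{-i},\qquad\|(\nu_{i+1}-\partial_tG_{i+1})-(\nu_i-\partial_tG_i)\|_\NN\le3\cdot2^{-i}.
\]
Hence $G_i\rightarrow G$ in $\VV$ for some $G$, and $\nu_i-\partial_tG_i$ converges in $\NN$. It follows that $\mu-\partial_tG\in\NN$ and $\|G\|_\infty\le M+\delta$.
\end{proof}

\begin{theorem}
\label{th6.3}
Formula \mbox{\rm(\ref{eq1.5})} holds for every $\mu\in\MM_b$. In particular, $\mu$ has a decomposition \mbox{\rm(\ref{eq1.2})} with $f\in L^1$ and bounded $g_2$ if and only if $|\mu|\le M\Per$ on compact sets for some $M\in(0,\infty)$.
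\end{theorem}
\begin{proof}
By Proposition \ref{prop3.3}, the right-hand side of (\ref{eq1.5}) is at most $\beta(\mu)$. Conversely, let $|\mu|\le M\Per$ on compact sets. By Proposition \ref{prop6.2}, it is enough to show that $\mu\in\DD_M$. Since $|\mu|\in\DD_M$ implies $\mu\in\DD_M$, we may assume that $\mu\ge0$. By Lemmas \ref{lem5.2} and \ref{lem5.1}(i), it suffices to prove that for each $\delta>0$ inequality (\ref{eq5.1}) holds for some $\alpha$.

Suppose that this fails for some $\delta$. Letting $\alpha\rightarrow\infty$, we find $v_j\in\CC$ and $f_j\in C_c(Q)$ such that
\begin{equation}
\label{eq6.3}
0\le v_j\le1,\quad\|v_j\|_\VV+\|\partial_tv_j-f_j\|_{\VV'}\rightarrow0,\quad\int_Qv_j\,d\mu\ge\delta+M\|f_j\|_1.
\end{equation}
These properties survive passing to subsequences and convex combinations. So we may assume that $v_j\rightarrow v$ $\mu$-a.e. Put $b=\limsup_j\|f_j\|_1$.

Let $\eps>0$ and $N\ge2$. By Egorov's theorem, there is a compact $L$ with $\mu(Q\setminus L)\le\eps$ on which the convergence is uniform. The sets
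\[
K_i=L\cap\{v\ge(i+1)/N\},\qquad i=1,\dots,N-1,
\]
are compact. Let $\Theta$ be a step with $\Theta'\le1+\eps$, and let $\Theta_i(s)=\Theta(Ns-i+1)$. Then $\Theta_i(v_j)\ge\fch_{K_i}$ for large $j$, and $\Theta_i(v_j)\rightarrow0$ in $\VV$. By (\ref{eq6.3}) and Lemma \ref{lem2.3}(iii), $\partial_t\Theta_i(v_j)-\Theta_i'(v_j)f_j\preceq0$. Hence, by (\ref{eq3.2}),
\[
\Per(K_i)\le\liminf_{j\rightarrow\infty}\int_Q\Theta_i'(v_j)|f_j|\,dm_1.
\]
Since $\sum_i\Theta_i'\le(1+\eps)N$, we get $\sum_i\Per(K_i)\le(1+\eps)Nb$. Therefore
\[
\int_Qv\,d\mu\le\eps+\frac2N\mu(Q)+\frac1N\sum_{i=1}^{N-1}\mu(K_i)\le\eps+\frac2N\mu(Q)+(1+\eps)Mb.
\]
Thus $\int v\,d\mu\le Mb$. But (\ref{eq6.3}) gives $\int v\,d\mu\ge\delta+Mb$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop6.4}
The formula $A\mapsto\sup\{\nu(A):\nu\in\DD_1,\ \nu\ge0\}$ defines a Borel measure on $Q$ which equals $\Per$ on compact sets. For compact $K$, $\Per(K)=0$ if and only if $\capa(K)=0$.
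\end{proposition}
\begin{proof}
If $\nu_1,\nu_2\in\DD_1$ and $\psi_1,\psi_2\in\CC$ satisfy $|\psi_1|+|\psi_2|\le1$, then $\psi_1\nu_1+\psi_2\nu_2\in\DD_1$. By approximation, $\fch_A\nu_1+\fch_{Q\setminus A}\nu_2\in\DD_1$ for Borel $A$. Hence $\nu_1\vee\nu_2\in\DD_1$. The supremum is thus taken over an upward directed family of measures, so it is a measure. By Proposition \ref{prop3.3}, it is at most $\Per$ on compact sets.

Let $K$ be compact, $\Gamma=\{u\in\CC:u\ge\fch_K\}$ and $c=\inf_\Gamma\pi_{\alpha,M}$. Since $\Gamma$ is convex, the Hahn--Banach theorem gives a linear $\lambda\le\pi_{\alpha,M}$ with $\lambda\ge c$ on $\Gamma$. Since $\Gamma+\CC^+\subset\Gamma$, $\lambda$ is a positive Radon measure, and $\lambda(K)\ge c$. By Lemma \ref{lem3.2}, $\lambda=\gamma+\partial_tg$ with $\|g\|_\infty\le M$.

For $M=1$ we have $\fch_K\lambda\in\DD_1$, and letting $\alpha\rightarrow\infty$ proves the first assertion. For $M=\infty$ and $\alpha=1$ we have $c\ge\capa(K)/2$, because $2u\ge1$ near $K$ for $u\in\Gamma$. So $\capa(K)>0$ implies $\lambda(K)>0$. Then $\Per(K)>0$ by Corollary \ref{cor4.2} and Proposition \ref{prop3.3}. The other implication was noted in Section \ref{sec3}.
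\end{proof}

\begin{example}
Let $\mu=\sum_i\delta_{t_i}\otimes(h_i\cdot m)$, where the $t_i\in(0,T)$ are distinct and $\sum_i\int_E|h_i|\,dm<\infty$. By Example \ref{ex3.4}, Theorem \ref{th6.3} and Proposition \ref{prop6.4}, $\mu$ is smooth and
\[
\beta(\mu)=\frac12\sup_i\|h_i\|_{L^\infty(E;m)}.
\]
For one slice and the heat operator, the lower bound is contained in \cite[Example 3.1]{PPP}. It shows that the integral of $\Phi(|g_2|)$ in (\ref{eq1.4}) cannot be replaced by $\|g_2\|_\infty$.
\end{example}

\section{Boundedness of $g_2$ and additive functionals}
\label{sec7}

In this section $\{(B^{(t)},V),t\in[0,T]\}$ is a family of regular Dirichlet forms as in \cite{KR}: it is measurable in $t$ and satisfies a uniform sector condition and (\ref{eq1.3}). We take $\VV=L^2(0,T;V)$. Let $(X,P_x)$ be the associated space-time Hunt process on $Q$, and let $P_{m_1}=\int P_x\,m_1(dx)$. The measure $m_1$ is excessive, and $P_{m_1}$-a.e.\ path avoids any given set of zero capacity. We quote the following facts about a positive $\mu\in\MM_{0,b}$. For the first two see \cite[Sections 2.3 and 4]{KR}. The third is \cite[Theorem 9.1]{KR}.
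\begin{enumerate}
\item[(A1)] $\mu$ is the Revuz measure of a unique positive natural additive functional $A^\mu$, and $dA^{h\mu}_t=h(X_t)\,dA_t^\mu$ for bounded Borel $h\ge0$. For $\alpha>0$ the potential $R_\alpha\mu(x)=E_x\int_0^\infty e^{-\alpha t}\,dA_t^\mu$ is $m_1$-integrable, and hence finite quasi-everywhere.
\item[(A2)] There are compact sets $F$ with $\mu(Q\setminus F)$ arbitrarily small such that $u=R_\alpha(\fch_F\mu)$ belongs to $\VV$ and
\[
\int_F\eta\,d\mu=\langle\partial_t\eta,u\rangle+\int_0^T\big(B^{(t)}(u(t),\eta(t))+\alpha(u(t),\eta(t))_H\big)\,dt,\qquad\eta\in\CC.
\]
\item[(A3)] If $(f,g_1,g_2)$ satisfies (\ref{eq5.2}), then $g_2$ has an $m_1$-version $\tilde g_2$ such that, $P_{m_1}$-a.e., $\tilde g_2(X)$ is c\`adl\`ag and each jump of $A^\mu$ is a jump of $\tilde g_2(X)$ of the same size.
\end{enumerate}

\begin{theorem}
For every $\mu\in\MM_{0,b}$,
\[
\beta(\mu)=\frac12\Big\|\sup_{t>0}\Delta A_t^{|\mu|}\Big\|_{L^\infty(P_{m_1})}.
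\]
Thus $g_2$ can be chosen bounded if and only if $A^{|\mu|}$ has bounded jumps, and it can be chosen arbitrarily small in $L^\infty$ if and only if $A^{|\mu|}$ is continuous.
\end{theorem}
\begin{proof}
By Theorem \ref{th6.3}, $\beta(\mu)=\beta(|\mu|)$, so we may assume that $\mu\ge0$. Let $\Lambda$ denote the essential supremum in the statement.

Suppose that $\mu-\partial_tg\in\NN$ and $\|g\|_\infty\le M$. Let $\psi\in\CC$, $0\le\psi\le1$. Then $(\psi\mu,\psi g)\in\PP$. By Remark \ref{rem5.5}(ii), (A3) applies to $\psi\mu$ with $g_2=\psi g$. Since $m_1$ is excessive, $P_{m_1}$-a.e.\ we have $|\tilde g_2(X_t)|\le M$ for almost all $t$, and hence for all $t$ by right-continuity. Therefore $\psi(X_t)\Delta A_t^\mu\le2M$. Letting $\psi\rightarrow1$ along a sequence gives $\Lambda\le2M$. Thus $\Lambda\le2\beta(\mu)$.

Now let $\Lambda<\infty$ and $\eps>0$. By (A1), $R_\alpha\mu\downarrow0$ $\mu$-a.e.\ as $\alpha\rightarrow\infty$. By Egorov's theorem, there are $\alpha$ and a compact $F$, with $\mu(Q\setminus F)$ as small as we wish, such that $R_\alpha\mu\le\eps$ on $F$. Shrinking $F$ slightly, we may assume that (A2) holds for $u=R_\alpha(\fch_F\mu)$. Let $\tau=\inf\{t>0:X_t\in F\}$. The functional of $\fch_F\mu$ vanishes before $\tau$, and $X_\tau\in F$ on $\{\tau<\infty\}$. By the strong Markov property, for $m_1$-a.e.\ $x$,
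\[
0\le u(x)\le E_x\big[\Delta A_\tau^\mu+R_\alpha\mu(X_\tau);\,\tau<\infty\big]\le\Lambda+\eps.
\]
Put $M=(\Lambda+\eps)/2$ and take $\psi\in\CC$ with $\fch_F\le\psi\le1$. By (A2), $\fch_F\mu+\partial_tu\in\VV'$. Hence $(\fch_F\mu,\psi(M-u))\in\PP$, and $|\psi(M-u)|\le M$. It follows that $\mu\in\DD_M$, so $\beta(\mu)\le M$ by Proposition \ref{prop6.2}.
\end{proof}

\section{Forms which are not uniformly comparable}
\label{sec8}

The definitions of $\CC$, $\WW$ and $\capa$ make sense without (V4). For a family of forms, the energy space is given by
\begin{equation}
\label{eq8.1}
\|u\|_\VV^2=\int_0^T\big(B^{(t)}(u(t),u(t))+\|u(t)\|_H^2\big)\,dt.
\end{equation}
Under (\ref{eq1.3}) this is $L^2(0,T;V)$ with an equivalent norm. We now show that (V4) cannot be dropped from Theorem \ref{th4.3}.

\begin{theorem}
\label{th8.1}
There exist a compact metric space $E$, a probability measure $m$ with full support, and symmetric regular Dirichlet forms $(B^{(t)},V)$, $t\in[0,T]$, measurable in $t$, with the following properties.
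\begin{enumerate}[\rm(i)]
\item $B^{(0)}\le B^{(t)}\le c(t)B^{(0)}$, where $c$ is finite, and locally bounded outside a countable compact set $Z$.
\item The space $\VV$ defined by \mbox{\rm(\ref{eq8.1})} satisfies \mbox{\rm(V1)--(V3)}.
\item Some probability measure concentrated on a compact set of zero capacity has the form \mbox{\rm(\ref{eq1.2})} with $f\in L^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Step 1. The forms.} Let $E=([-\infty,\infty]\times\{0,1\})^\BN$, with coordinates $x_k,y_k$. Under $m$ all coordinates are independent, the $x_k$ are standard Gaussian, and $m(y_k=1)=2^{-k}$. Let $\FF$ be the algebra generated by the $y_k$ and by the functions $\varphi(x_k)$ with $\varphi'\in C_c^\infty(\BR)$. It is dense in $C(E)$. By Gaussian integration by parts, the form
\[
B(v,v)=\|v\|_V^2=\|v\|_H^2+\sum_k\|\partial_{x_k}v\|_H^2,\qquad v\in\FF,
\]
is closable. Its closure $(B,V)$ is a regular Dirichlet form. Let $P_k$ be the orthogonal projection in $H$ which integrates out $y_k$.

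Fix $\phi\in C_c^\infty(2,3)$ with $\phi\ge0$ and $\int\phi(x_1)\,dm=1$. Put $h_0=1$ and $h_k=\phi(x_1)\cdots\phi(x_k)$. Choose $l_k>0$ such that
\begin{equation}
\label{eq8.2}
5\sum_kl_k<T/2,\qquad\sum_kl_k\|h_k\|_V^2<\infty.
\end{equation}
Let $t_1=T/4$, $t_{k+1}=t_k+5l_k$, $t_\infty=\lim_kt_k$ and $Z=\{t_1,t_2,\dots,t_\infty\}$. Divide $(t_k,t_{k+1}]$ into consecutive intervals $I_k^1,\dots,I_k^5$ of length $l_k$.

Split $I_k^1$ further into intervals accumulating only at $t_k$, and number them from right to left by $i=k,k+1,\dots$. Let $(\mathbf e_i)$ be the standard basis of $\ell^2$. On the $i$-th interval, let $\xi(t)$ run at constant speed along the quarter circle from $\mathbf e_{i+1}$ to $\mathbf e_i$. Thus $\xi$ is a locally Lipschitz curve of unit vectors on $I_k^1$ which ends at $\mathbf e_k$. Its velocity $\dot\xi$ is orthogonal to $\xi$ and to $\mathbf e_1,\dots,\mathbf e_{k-1}$. We write $\partial_{\dot\xi}$ for the derivative in $x$ along $\dot\xi(t)$.

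We set $B^{(t)}=B+a^{(t)}$. The form $a^{(t)}$ and a function $g(t)\in V$ are defined by the table below.
\[
\begin{array}{c|c|l}
t\in&a^{(t)}(v,v)&g(t)\\ \hline
I_k^1&\|\partial_{\dot\xi}v\|_H^2&h_{k-1}\,\phi(\xi(t)\cdot x)\\[2pt]
I_k^2&0&\mbox{affine in $t$, from $h_k$ to $(1-y_k)h_k$}\\[2pt]
I_k^3&l_k^{-1}\|y_kv\|_H^2&(1-y_k)h_k\\[2pt]
I_k^4&0&\mbox{affine in $t$, from $(1-y_k)h_k$ to $h_k$}\\[2pt]
I_k^5&l_k^{-1}\|v-P_kv\|_H^2&h_k
\end{array}
\]
For the remaining $t$ we put $a^{(t)}=0$, with $g(t)=1$ for $t\le t_1$ and $g(t)=0$ for $t\ge t_\infty$.

Each $a^{(t)}$ is a Markovian form bounded on $V$. Hence $(B^{(t)},V)$ is a regular Dirichlet form, and (i), (V1) and (V3) hold. For $v\in\FF$ we have $\int_0^Ta^{(t)}(v,v)\,dt<\infty$. Indeed, the first and last rows contribute on only finitely many of the intervals above, and $I_k^3$ contributes at most $2^{-k}\sup v^2$. So $C_c^\infty(0,T)\otimes\FF\subset\CC$. This space is uniformly dense in $C_c(Q)$. It is also dense in $\VV$, by (i) and the density of the functions whose time support is compact in $(0,T)\setminus Z$. This proves (ii).

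{\em Step 2. The decomposition.} In every row of the table, $a^{(t)}(g(t),g(t))=0$ and $\|g(t)\|_V\le\|h_k\|_V$. In the first row the latter follows from rotation invariance of the Gaussian measure. By (\ref{eq8.2}), $g\in\VV$.

Outside $Z$, the map $t\mapsto g(t)\in H$ is locally Lipschitz, with derivative $\dot g$. Let $f$ equal $\dot g$ on $\bigcup_k(I_k^2\cup I_k^4)$ and $0$ elsewhere. Then $\|f\|_1=2\sum_k2^{-k}<\infty$. For a.e.\ $t\in I_k^1$ and all $v\in V$, Gaussian integration by parts along $\dot\xi$ gives
\[
(\dot g(t),v)_H=\int_Eh_{k-1}\phi'(\xi\cdot x)(\dot\xi\cdot x)\,v\,dm=\int_Eh_{k-1}\phi'(\xi\cdot x)\,\partial_{\dot\xi}v\,dm.
\]
Hence $|(\dot g(t),v)_H|\le\|h_k\|_V\,a^{(t)}(v,v)^{1/2}$. By (\ref{eq8.2}), the formula
\[
\langle g_1,\eta\rangle=\sum_k\int_{I_k^1}(\dot g(t),\eta(t))_H\,dt
\]
defines an element of $\VV'$, and the series and integrals converge absolutely.

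The measures $g(t)\cdot m$ are positive and have mass at most $1$. Let $\nu$ be the product measure obtained from $m$ by giving each $x_i$ the density $\phi$ with respect to its Gaussian law. Testing with elements of $\FF$, we see that $g(t)\cdot m$ converges weakly to $h_{k-1}\cdot m=g(t_k)\cdot m$ as $t\downarrow t_k$, and to $\nu$ as $t\uparrow t_\infty$.

Let $\eta\in\CC$. The function $t\mapsto(g(t),\eta(t))_H$ vanishes near $0$, is continuous on $(0,t_\infty)$, and tends to $\int\eta(t_\infty,\cdot)\,d\nu$ at $t_\infty$. Outside $Z$ it is locally absolutely continuous, and its derivative is integrable on $(0,t_\infty)$. Therefore
\[
\int_E\eta(t_\infty,\cdot)\,d\nu=\int_Qf\eta\,dm_1+\langle g_1,\eta\rangle+\int_Qg\,\partial_t\eta\,dm_1.
\]
Thus $\mu=\delta_{t_\infty}\otimes\nu$ has the form (\ref{eq1.2}) with $g_2=-g$. It is concentrated on the compact set
\[
K=\{t_\infty\}\times\{x_i\in\supp\phi\mbox{ for all }i\}.
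\]

{\em Step 3. The capacity of $K$.} Take $\zeta\in C_c^\infty(1,4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2,3]$. Then $q=\int\zeta(x_1)^2\,dm<1/2$. Put $w_k=\zeta(x_1)\cdots\zeta(x_k)$ and $z_k=2^ky_kw_k$. We have $P_kz_k=w_k$ and
\[
\|z_k\|_V^2=2^k\|w_k\|_V^2\le Ck(2q)^k\rightarrow0.
\]
Define $u_k(t)$ as follows. It equals $0$ before $I_k^3$, passes from $0$ to $z_k$ on $I_k^3$, and equals $z_k$ on $I_k^4$. It passes from $z_k$ to $w_k$ on $I_k^5$, equals $w_k$ until time $3T/4$, and passes to $0$ on $[3T/4,7T/8]$, where it then stays. Each passage runs along a segment and is parametrized by a fixed step, rescaled to the interval. Then $u_k\ge0$, and $u_k=1$ in a neighbourhood of $K$.

We have $\|u_k(t)\|_V\le\|z_k\|_V$ for all $t$. The integral of $a^{(t)}(u_k(t),u_k(t))$ over each of $I_k^3$, $I_k^5$ is at most $\|z_k\|_H^2$. Over $I_i^3$ with $i>k$ it equals $2^{-i}\|w_k\|_H^2$, and elsewhere it vanishes. Hence $u_k\in\CC$ and $\|u_k\|_\VV\le C\|z_k\|_V$.

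For $v\in V$ we have $(z_k,v)_H=(z_k,y_kv)_H$ and $(z_k-w_k,v)_H=(z_k,v-P_kv)_H$. Consequently,
\[
|(\partial_tu_k(t),v)_H|\le Cl_k^{-1/2}\|z_k\|_H\,a^{(t)}(v,v)^{1/2},\qquad t\in I_k^3\cup I_k^5.
\]
For all other $t$, $\|\partial_tu_k(t)\|_H\le C\|w_k\|_H$. Hence $\|\partial_tu_k\|_{\VV'}\le C\|z_k\|_V$. It follows that $\capa(K)\le\|u_k\|_\WW\rightarrow0$.
\end{proof}

\end{document}
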